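\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zp{{\mathbb Z}_p}
\def\Qp{{\mathbb Q}_p}
\def\Cp{{\mathbb C}_p}
\def\cR{{\mathcal R}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cL{{\mathcal L}}
\def\tR{\tilde{\mathcal R}}
\def\tE{\tilde{\mathcal E}}
\def\bL{{\mathbf L}}
\def\bn{{\mathbf n}}
\def\Fil{{\rm Fil}}
\def\pr{{\rm pr}}
\def\Dcris{D_{\rm cris}}

\begin{document}

\title{Zeros of $p$-adic $L$-functions of positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a branch of the $p$-adic $L$-function of a newform, of positive non-critical slope. Must $L$ have infinitely many zeros? We prove that it must, and we give an exact periodic formula for the number and the valuations of all but finitely many of them. If $p$ does not divide the level, we also prove that all but finitely many zeros are simple, and that the zeros generate a field of finite conductor.
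\end{abstract}
\maketitle

\section{Introduction}

Recall the definition of the $p$-adic $L$-function of a newform $f$ of weight $k\ge2$, level $N$ and character $\varepsilon$. Fix a prime $p$ and an embedding $\bar{\mathbb Q}\subset\Cp$, and let $v$ be the valuation with $v(p)=1$. Let $\alpha\ne0$ be a root of $X^2-a_p(f)X+\varepsilon(p)p^{k-1}$. The number $h=v(\alpha)$ is called the {\bf slope}. We assume throughout that one of the following holds:

(a) $h<k-1$.

(b) $h=k-1$, $p\nmid N$, and the Galois representation of $f$ does not split locally at $p$.

Then there is a distribution $\mu$ on $\Zp^\times$ which interpolates the critical values of the twists of $f$. In case (a) it is due to Amice--V\'elu and Vi\v sik, see \cite{MTT}. In case (b) we use the distribution of Kato and Perrin-Riou, as in \cite{LZ}. Put $e=1$ if $p$ is odd and $e=2$ if $p=2$. Each character $\chi$ of $\Zp^\times/(1+p^e\Zp)$ gives a {\bf branch}
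$$L(T)=\int_{\Zp^\times}\chi(a)\,(1+T)^{\log(a)/p^e}\,d\mu(a),$$
which is a non-zero power series converging on the open unit disc.

If $h=0$ then $L$ is bounded, and it has finitely many zeros by the Weierstrass preparation theorem. If $h>0$, the construction bounds the growth of $L$ only from above, so it does not tell whether the number of zeros is finite.

Suppose $p\nmid 2N$ and $f$ is not ordinary, so that the two roots give two functions. Extending results of Mazur and Pollack \cite[\S3]{Po}, Lei, Loeffler and Zerbes \cite[Proposition 3.34]{LLZ} showed that at least one of the two has infinitely many zeros, and that both do if the roots are conjugate over the $p$-adic coefficient field. Finer information comes from the explicit decompositions of Pollack \cite{Po} for $a_p(f)=0$ and of Sprung \cite{Sp} for $k=2$. At critical slope, Pollack and Stevens \cite{PS} found numerically that the zeros follow regular patterns. Loeffler and Zerbes \cite[Theorem B]{LZ} proved such patterns for $k=2$, under inequalities between two $\mu$-invariants. As far as we know, in general weight it has remained open whether each branch of positive slope has infinitely many zeros, where they lie, and what their multiplicities are.

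In this paper we show that for every $k$, $N$, $p$ and $\chi$, a branch of positive slope has {\bf infinitely many} zeros. Apart from finitely many, they lie on finitely many sequences of circles, and the $n$-th circle of the $i$-th sequence carries exactly
$$c_ip^{mn}+l_i\quad\text{zeros of valuation}\quad \frac{h_i}{c_ip^{mn}+l_i},$$
for constants $m,c_i,l_i,h_i$ with $\sum h_i=mh$ (Theorem \ref{countth}). If $p\nmid N$, we show that all but finitely many zeros are {\bf simple} (Theorem \ref{simpleth}).

We study $L$ through its Gauss valuations on closed discs whose radii tend to $1$. By Kato's work, they are the Gauss valuations of a combination of Frobenius eigenvectors with bounded coefficients. Near the boundary the coefficients behave like monomials, while the eigenvectors repeat themselves periodically. For a suitable choice of eigenvectors nothing cancels, and this gives the Newton polygon. For the multiplicities, we approximate the derivative of $L$ by combinations of twists of $L$. All the twists lie in one module of rank two over a ring of bounded functions, and Cramer's rule in this module prevents $L$ and $L'$ from being small at the same point.

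It follows that the zeros are fixed by a higher ramification group when $p\nmid N$. In this they are quite unlike the zeros of $\log(1+T)$, although the Newton polygons are similar. We say nothing about the finitely many exceptional zeros, and we leave open the question of multiplicities when $p\mid N$.

\section{The distribution of the zeros}

From now on $h>0$. Let $E$ be a finite extension of $\Qp$ containing $\alpha$ and the coefficients of $f$. Let $\cO_E$ be its ring of integers, $\pi$ a uniformizer, and $q=p^g$ the order of the residue field. The letter $r$ always denotes a rational number with $0<r\le1/p$.

Let $\cR^r$ be the ring of Laurent series over $E$ which converge for $0<v(T)\le r$. It is complete with respect to the family of Gauss valuations
$$v_s\Big(\sum A_iT^i\Big)=\min_i\,(v(A_i)+is),\qquad 0<s\le r .$$
Let $\cO^r$ be the subring of series with coefficients in $\cO_E$. It is complete for $v_r$. Put $\cR=\bigcup\cR^r$, $\cO^\dagger=\bigcup\cO^r$ and $\cE^\dagger=\cO^\dagger[1/p]$. Then $\cE^\dagger$ is a field with valuation $v_0=\lim_{s\to0}v_s$, and we denote its completion by $\cE$. If $0\ne\lambda\in\cE^\dagger$, then $v(\lambda(\xi))\to v_0(\lambda)$ as $v(\xi)\to0^+$. These rings carry the $E$-linear operators $\varphi(T)=(1+T)^p-1$ and $\gamma_u(T)=(1+T)^u-1$ for $u\in\Gamma=\Zp^\times$, and $v_{s/p}(\varphi A)=v_s(A)$.

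For $0\neq A\in\cR^r$, call $(i,y)$ a {\bf vertex} of $A$, of height $y$, if $v_s(A)=y+is$ on some interval. As $s$ decreases, the abscissae of the vertices increase and their heights strictly decrease. Consecutive vertices $(i,y)$ and $(i',y')$ account for exactly $i'-i$ zeros of valuation $(y-y')/(i'-i)$, and there are no other zeros of valuation less than $r$ \cite{La}. Zeros are always counted with multiplicity.

Let $V$ be an $E$-linear representation of the absolute Galois group of $\Qp$, and let $D$ be its overconvergent $(\varphi,\Gamma)$-module over $\cE^\dagger$ \cite{CC1}. We consider an $\cE^\dagger$-linear map
\begin{equation}\label{etaeq}
\eta\colon D\to\cR\qquad\text{such that}\qquad\varphi\circ\eta=\alpha\,\eta\circ\varphi .
\end{equation}

We rely on the standard extension of $\cR$ on which Frobenius is bijective, see \cite[\S2]{Ke} or \cite[\S2]{Be}. Let $F$ be the completed algebraic closure of ${\mathbb F}_q((T))$, with $v_F(T)=1$. Let $\tE^r$ be the ring of elements $b=\sum_{i\gg-\infty}[b_i]\pi^i$ of $E\otimes_{W({\mathbb F}_q)}W(F)$ with $iv(\pi)+rv_F(b_i)\to\infty$. It has the valuations $v_s(b)=\min(iv(\pi)+sv_F(b_i))$ for $0<s\le r$. Let $\tR^r$ be the completion with respect to all of them; each $v_s$ remains a valuation on it. Put $\tE^\dagger=\bigcup\tE^r$ and $\tR=\bigcup\tR^r$. These rings contain the completed maximal unramified extension $\breve E$ of $E$. The $q$-Frobenius $\Phi$ is an automorphism of $\tR$, and $v_{s/q}(\Phi b)=v_s(b)$. The map $T\mapsto[1+T]-1$ embeds $\cR^r$ in $\tR^r$, preserves each $v_s$, and identifies $\varphi^g$ with $\Phi$. By \cite{CC1} there is a $\Phi$-equivariant isomorphism
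\begin{equation}\label{cceq}
D\otimes_{\cE^\dagger}\tE^\dagger\cong V\otimes_E\tE^\dagger ,
\end{equation}
where $\Phi$ acts trivially on $V$.

\begin{remark}
Here is the geometric picture, on which no proof below depends. By \eqref{cceq}, a value of $\eta$ has the form $\sum b_i\omega_i$ with $b_i\in\tE^\dagger$ and $\Phi\omega_i=\alpha^g\omega_i$. The $\omega_i$ are sections of a line bundle of positive degree on the Fargues--Fontaine curve, and approaching the boundary of the disc amounts to winding around this curve. After many turns the $b_i$ are nearly constant, so each turn contributes the zeros of one section. For $a_p(f)=0$, Pollack's two half-logarithms play the role of the $\omega_i$.
\end{remark}

Call a family of non-zero elements $\omega_i\in\tR^r$ {\bf adapted} to a closed interval $J\subset(0,r]$ of positive length if the functions $s\mapsto v_s(\omega_i)$ are affine on $J$, with rational coefficients and distinct slopes.

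\begin{lemma}\label{baslem}
Let $\omega_1,\ldots,\omega_n\in\tR^r$ be linearly independent over $\breve E$, and let $0<s_0<r$. On each side of $s_0$ there is an interval $J$ with end point $s_0$, such that some invertible matrix over a finite unramified extension of $E$ transforms $(\omega_i)$ into a family adapted to $J$.
\end{lemma}
\begin{proof}
Fix the side. By ``near $s_0$'' we mean for all $s\ne s_0$ on that side and close enough to $s_0$. On a compact interval, a non-zero $b\in\tR^r$ differs from a finite sum $\sum[b_i]\pi^i$ by an element of strictly larger valuation. Hence it has a leading monomial $[c]\pi^i$, for which $v_s(b-[c]\pi^i)>v_s(b)$ near $s_0$. Call $v_F(c)\in\mathbb Q$ the degree of $b$. It is the slope of $v_s(b)$ near $s_0$, and it is not changed by scalars from $\breve E^\times$. Elements of distinct degrees are linearly independent over $\breve E$. So only finitely many degrees occur in the span $\Omega$ of the $\omega_i$, and $v_{s_0}(\Omega\setminus\{0\})$ is a finite union of cosets of $v(\pi)\mathbb Z$.

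Suppose two members $\omega,\omega'$ of the basis have the same degree, with leading monomials $[c]\pi^i$ and $[c']\pi^{i'}$. Choose $\zeta\in\bar{\mathbb F}_q$ with $v_F(c-\zeta c')>v_F(c)$. Then $v_s([c]-[\zeta c'])>v_s([c])$ for all $s$. Replace $\omega$ by $\omega-[\zeta]\pi^{i-i'}\omega'$. This strictly increases $v_s(\omega)$ near $s_0$. So either $v_{s_0}(\omega)$ increases, or it is unchanged and the degree moves strictly, in a direction which depends only on the side.

These operations have determinant $1$, and all norms on $\Omega$ are equivalent since $\breve E$ is complete. Hence the sum of the values of $v_{s_0}$ on the basis stays bounded above, and the first alternative occurs finitely many times. After that the second occurs finitely many times as well. When the process stops, the degrees are distinct.
\end{proof}

Part (i) of the next proposition is an instance of the log-growth theorems of Chiarellotto--Tsuzuki \cite[\S7]{CT} and Ohkubo \cite[Theorem 6.1]{Oh}. The passage to $\tR$ is a standard device in that theory. Our point is the exact formula in (ii).

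\begin{proposition}\label{npprop}
Let $x\in D$ and suppose $A=\eta(x)\ne0$. Then:

{\rm(i)} $v_s(A)=h\log_ps+O(1)$ as $s\to0$, where $\log_p$ is the real logarithm to base $p$.

{\rm(ii)} There are positive integers $m,d,n_0$ and rational numbers $h_i>0$, $c_i>0$, $l_i$ $(1\le i\le d)$, with $\sum h_i=mh$ and $\sum l_i=0$, such that the following holds. For $1\le i\le d$ and $n\ge n_0$, the function $A$ has exactly $c_ip^{mn}+l_i$ zeros of valuation $h_i/(c_ip^{mn}+l_i)$. These valuations are distinct, and every zero of small enough valuation is among those listed.
\end{proposition}
\begin{proof}
Extend $\eta$ linearly to the module \eqref{cceq}, and let $\Omega\subset\tR^r$ be the $\breve E$-span of $\eta(V)$, for $r$ small. It has a basis of elements of $\eta(V)$, and these satisfy $\Phi\omega=\alpha^g\omega$ by \eqref{etaeq}. Fix $r_0<r$. By Lemma \ref{baslem} and compactness, $[r_0/q,r_0]$ is covered by finitely many intervals, each having an adapted basis of $\Omega$. Let $m'$ be the degree of an unramified extension of $E$ over which all the transition matrices are defined. Put $m=gm'$ and $Q=p^m$. The members of the adapted bases then satisfy $\Phi^{m'}\omega=\alpha^m\omega$, hence
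$$v_{s/Q^n}(\omega)=v_s(\omega)-nmh .$$
Since $\Phi$ takes a basis adapted to $J$ to a basis adapted to $J/q$, the whole of $[r_0/Q,r_0]$ is covered by finitely many intervals $J$ with bases of this kind.

Fix such an interval $J$, with basis $(\omega_i)$ and slopes $\delta_i$. Write $A=\sum b_i\omega_i$ with $b_i\in\tE^\dagger$, and discard the terms with $b_i=0$. For small $s$ the first non-zero term of the expansion of $b_i$ dominates, so $v_s(b_i)$ is affine in $s$ with rational coefficients. Let $\lambda_i$ be its slope. For large $n$ and $s\in J/Q^n$ we get
$$v_s(b_i\omega_i)=y_i-nmh+(\delta_iQ^n+\lambda_i)s,$$
with rational numbers $y_i$ independent of $n$. Since the $\delta_i$ are distinct, these functions have distinct slopes for large $n$. So they take distinct values for all but finitely many $s$. By the ultrametric inequality and continuity,
\begin{equation}\label{mineq}
v_s(A)=\min_i\big(y_i-nmh+(\delta_iQ^n+\lambda_i)s\big)\qquad\text{for all }s\in J/Q^n .
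\end{equation}
The right hand side is $-nmh+O(1)$, while $\log_ps=-nm+O(1)$. This proves (i).

Whether the $i$-th function in \eqref{mineq} gives the minimum on some subinterval is determined by the relative order of the crossing points and the end points of $J/Q^n$. These are rational functions of $Q^n$, so the answer is independent of $n$ for large $n$. Now let $J$ vary. We find that, up to a finite set, the vertices of $A$ are exactly the points
$$P_{i,n}=(\delta_iQ^n+\lambda_i,\ y_i-nmh),\qquad n\gg0,$$
for finitely many triples $(\delta_i,\lambda_i,y_i)$.

A vertex is determined by its height. So two triples whose $y_i$ are congruent modulo $mh$ give the same sequence, up to a shift of $n$. After discarding repetitions and shifting, we may assume $y_1>\dots>y_d>y_1-mh$. Put $(\delta_{d+1},\lambda_{d+1},y_{d+1})=(Q\delta_1,\lambda_1,y_1-mh)$, so that $P_{d+1,n}=P_{1,n+1}$. Then $P_{i,n}$ and $P_{i+1,n}$ are consecutive vertices. This gives (ii), with $h_i=y_i-y_{i+1}$, $c_i=\delta_{i+1}-\delta_i$ and $l_i=\lambda_{i+1}-\lambda_i$. We have $c_i>0$ because the valuations $h_i/(c_iQ^n+l_i)$ are positive and tend to $0$.
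\end{proof}

The function $L$ is not itself a value of $\eta$, but a Mellin transform of one. For $j\ge0$ put $u_j=\exp(p^{e+j})$ and $\theta_j=(u_j-1)/p^{e+j}\in1+p\Zp$. Define an operator on $\cR$, and on $D$, by
$$G_j=(1+T)^{\theta_j}\gamma_{u_j}-1 .$$
By induction on $a\ge0$ we get the first of the following formulas, and the second is a consequence of it:
\begin{equation}\label{geq}
(1+G_0)^a=(1+T)^{(u_0^a-1)/p^e}\gamma_{u_0}^a,\qquad (1+G_0)^{p^j}\varphi^j=\varphi^j(1+G_j).
\end{equation}
The perturbation argument in Lemmas \ref{mellem} and \ref{freelem} is that of Cherbonnier and Colmez, see \cite{CC1} and \cite[\S V.1]{Co3}. Newton polygons of Mellin transforms are also studied in \cite{LZ}.

\begin{lemma}\label{mellem}
The operator $G_j$ is bijective on $\cR^r$, and $\lambda\mapsto\lambda(G_j)1$ is a bijection of $\cR^r$ which preserves each $v_s$. Its inverse $\cM_j$ has the following properties, where $\cM=\cM_0$.

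{\rm(i)} $\cM_j(\lambda(G_j)A)=\lambda\,\cM_j(A)$, and $\cM\varphi^j=\varphi^j\cM_j$.

{\rm(ii)} $\cM_jA\to A$ in $\cR^r$ as $j\to\infty$.

{\rm(iii)} If $A=\int(1+T)^a\,d\nu(a)$ for a distribution $\nu$ on $\Zp$, then
$$\cM A=\int(1+T)^{\log(1+p^ea)/p^e}d\nu(a).$$
In this case, for $n\geq1$, the series $A$ vanishes at $\zeta-1$ for all roots of unity $\zeta$ of order $p^n$ if and only if $\cM A$ does.
\end{lemma}
\begin{proof}
Let $s\le r\le1/2$. Then $v_s((1+T)^{\theta_j}-1-T)\ge2s$. Since $p^e\ge3$, the series $\gamma_{u_j}(T)-T$ lies in the ideal $(pT,T^3)$ of $\Zp[[T]]$. So $v_s(\gamma_{u_j}(T)/T-1)\ge2s$, and $\gamma_{u_j}-1$ raises $v_s$ by at least $2s$. Hence
\begin{equation}\label{perteq}
v_s(G_jA-TA)\ge v_s(A)+2s .
\end{equation}
Thus $T^{-1}G_j-1$ raises $v_s$ by at least $s$, so $G_j$ is invertible by the geometric series. It also follows that $v_s(G_j^iA-T^iA)\ge v_s(A)+(i+1)s$ for all $i\in\mathbb Z$. Therefore $\lambda(G_j)A$ converges for $\lambda\in\cR^r$, and
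$$v_s(\lambda(G_j)A-\lambda A)\ge v_s(\lambda)+v_s(A)+s .$$
Take $A=1$ and use the geometric series again to get the first assertion.

Write $A=\lambda'(G_j)1$. The first formula in (i) is then clear. By \eqref{geq}, $\varphi^jA=(\varphi^j\lambda')(G_0)1$, which is the second. Since $\theta_j\to1$ and $u_j\to1$, the operators $G_j^{\pm1}$ tend pointwise to $T^{\pm1}$. The estimates above are uniform in $j$, so $A(G_j)1\to A$. As $v_s(\cM_jA-A)=v_s(A-A(G_j)1)$, this proves (ii).

The formula in (iii) holds for Dirac measures by \eqref{geq} and continuity, and these span a dense subspace. The vanishing condition on $A$ means that $\nu(a+p^n\Zp)$ depends only on $a$ modulo $p^{n-1}$. This condition is preserved by the bijective isometry $a\mapsto\log(1+p^ea)/p^e$ of $\Zp$.
\end{proof}

We now take $V$ to be the local representation attached to $f$, in the homological normalization. Its Hodge--Tate weights are $0$ and $k-1$, the cyclotomic character having weight $1$. We use three known results.

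(A) By \cite[Th\'eor\`eme 3.6]{Be}, $\Dcris(V^*)$ is the space of $\Gamma$-equivariant $\cE^\dagger$-linear maps $D\to\cR$. An eigenvector of $\varphi$ with eigenvalue $\alpha$ is a map satisfying \eqref{etaeq}.

(B) Kato's Euler system gives an element $z\in D^{\psi=1}$, and there is an eigenvector $\eta$ as in (A) such that
$$\eta((1-\varphi)z)=\int_{\Zp^\times}(1+T)^a\,d\mu(a).$$
In case (a) this is \cite[Theorem 16.6]{Ka}, expressed by means of the reciprocity law of \cite{CC2}; see \cite[\S4]{Co1}. In case (b) it is the definition of $\mu$ \cite[\S1.2]{LZ}. A different choice of periods only multiplies each branch by a constant.

(C) $L(\zeta-1)\ne0$ for every root of unity $\zeta$ of large $p$-power order. Indeed, by the interpolation formula this value is a non-zero multiple of a twisted $L$-value of $f$ at $1$. For $k=2$ this is non-zero by Rohrlich's theorem. For $k\ge3$ it is non-zero by the functional equation and the theorem of Jacquet and Shalika. See \cite[Theorem 13.5]{Ka} for both.

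\begin{lemma}\label{brlem}
There is $x\in D$ such that $L=\cM\eta(x)$.
\end{lemma}
\begin{proof}
Put $y=\sum_\delta\chi(\delta)\gamma_\delta^{-1}(1-\varphi)z$, where $\delta$ runs over the roots of unity in $\Zp^\times$. Since $D$ is \'etale, $D=\bigoplus_{0\le a<p^e}(1+T)^a\varphi^e(D)$. Write the component of $y$ with $a=1$ as $\alpha^e(1+T)\varphi^e(x)$. Its image under $\eta$ is $(1+T)\varphi^e(\eta x)$. By (B), this image equals $\int(1+T)^b\,d\mu'(b)$, where $\mu'$ is the push-forward of $\chi\mu$ under the projection $\Zp^\times\to1+p^e\Zp$. Hence $\eta(x)=\int(1+T)^{(b-1)/p^e}d\mu'(b)$. Apply Lemma \ref{mellem}(iii).
\end{proof}

\begin{theorem}\label{countth}
Let $L$ be a branch of slope $h>0$, in case {\rm(a)} or {\rm(b)}. Then $v_s(L)=h\log_ps+O(1)$ as $s\to0$, and $L$ has infinitely many zeros. More precisely, there are positive integers $m,d,n_0$ and rational numbers $h_i>0$, $c_i>0$, $l_i$ $(1\le i\le d)$, with $\sum h_i=mh$ and $\sum l_i=0$, such that $L$ has exactly $c_ip^{mn}+l_i$ zeros of valuation $h_i/(c_ip^{mn}+l_i)$ for all $i$ and all $n\ge n_0$. These valuations are distinct, and $L$ has only finitely many other zeros.
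\end{theorem}
\begin{proof}
By Lemmas \ref{brlem} and \ref{mellem}, $v_s(L)=v_s(\eta x)$ for all small $s$. So $L$ and $\eta(x)$ have the same vertices near the boundary. By (C) they are non-zero, and Proposition \ref{npprop} applies.
\end{proof}

\section{The multiplicity of the zeros}

In this section $p\nmid N$, so $V$ is crystalline. Put $W=\Dcris(V)$ and $t=\log(1+T)$. The line $\Fil^0W$ is not stable under $\varphi$. Indeed, the eigenvalues of $\varphi$ on $W$ are the inverses of the roots of the Hecke polynomial. If $\Fil^0W$ were stable, weak admissibility would force its eigenvalue to be a unit. Then both eigenlines would be admissible and $V$ would split, which happens neither for $0<h<k-1$ nor in case (b).

By (A) there is a map $\iota\colon D\to\cR\otimes W$ which commutes with $\varphi$ and $\Gamma$. We regard $\eta$ also as a linear form on $W$, so that its composite with $\iota$ is the map \eqref{etaeq}. We need three standard properties of $\iota$.

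(D) It induces an isomorphism $\cR[1/t]\otimes D\cong\cR[1/t]\otimes W$ \cite[Proposition 3.7]{Be}. In particular, it is injective.

(E) If $y\in D$, $n$ is large, and $\zeta$ has order $p^n$, then $(\iota y)(\zeta-1)\in\Cp\otimes\varphi^n(\Fil^0W)$. For the localization map $\varphi^{-n}$ of \cite{CC2} sends $y$ into $B_{\rm dR}^+\otimes V=\Fil^0(B_{\rm dR}\otimes W)$, and we reduce modulo $t$.

(F) The coordinates of $\iota((1-\varphi)z)$ are power series; this element is the Perrin-Riou regulator of $z$, see \cite[Theorem 16.4]{Ka} and \cite[\S1]{LZ}. So the coordinates of $\iota(x)$ are power series too, for $x$ as in Lemma \ref{brlem}.

Put $\cL=(\cM\otimes1)\circ\iota$ and $\bL=\cL(x)$. Then $\cL$ is injective, $\bL$ is a vector of power series, and $\eta(\bL)=L$.

A Galois stable lattice in $V$ gives an \'etale $(\varphi,\Gamma)$-stable $\cO^\dagger$-lattice $D_0\subset D$. After scaling $L$ we may assume $x\in D_0$. Fix a basis $w_1,w_2$ of $D_0$. Put $D_0^r=\cO^rw_1\oplus\cO^rw_2$, and define $v_s$ on it as the minimum over the coordinates. Fix $r$ so small that $x\in D_0^r$, that $\iota(w_i)\in\cR^r\otimes W$, that the matrix $P$ of $\varphi$ has entries in $\cO^r$, and that $\Gamma$ preserves $D_0^r$ and acts on it continuously for $v_r$.

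For $\nu\ge0$ we have $\cR=\bigoplus_{0\le a<p^\nu}(1+T)^a\varphi^\nu(\cR)$, and similarly for $\cO^\dagger$. This is a grading by ${\mathbb Z}/p^\nu$. Denote the projections by $\pr_{a,\nu}$, and let them act on $\cR\otimes W$ through the first factor.

\begin{lemma}\label{freelem}
The set $\cN=\cL(D_0)$ is an $\cO^\dagger$-module which is stable under all the $\pr_{a,\nu}$. There is $j$ such that $\bn_i=\cL(\varphi^jw_i)$, $i=1,2$, form a basis of $\cN$, and such that for $r'\le r$ and $y\in D_0^{r'}$ we have
\begin{equation}\label{coordeq}
\cL(\varphi^jy)=\varphi^j(\lambda_1)\bn_1+\varphi^j(\lambda_2)\bn_2,
\end{equation}
with $\lambda_i\in\cO^{r'}$ and $\min_iv_s(\lambda_i)=v_s(y)$ for $s\le r'$.
\end{lemma}
\begin{proof}
By continuity, choose $j$ with $v_r(\gamma_{u_j}w_i-w_i)\ge2r$ for $i=1,2$. The function $s\mapsto v_s(\gamma_{u_j}w_i-w_i)$ is concave and non-negative at $0$, so it is at least $2s$ for $s\le r$. Hence \eqref{perteq} holds on $D_0^{r'}$. As in Lemma \ref{mellem}, the map $(\lambda_1,\lambda_2)\mapsto y=\sum\lambda_i(G_j)w_i$ is a bijection $(\cO^{r'})^2\to D_0^{r'}$ preserving each $v_s$. The map $\iota$ is continuous and commutes with $G_j$, and $\cL\varphi^j=(\varphi^j\cM_j\otimes\varphi^j)\iota$. So \eqref{coordeq} follows from Lemma \ref{mellem}(i).

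For $0\le a<p^\nu$, the exponents $(u_0^a-1)/p^e$ represent all the classes modulo $p^\nu$. Since $D_0$ is \'etale, \eqref{geq} gives
$$D_0=\bigoplus_{0\le a<p^\nu}(1+G_0)^a\varphi^\nu(D_0).$$
By Lemma \ref{mellem}(i), $\cL$ maps the $a$-th summand into $(1+T)^a\varphi^\nu(\cR)\otimes W$. So $\cN$ is stable under $\pr_{a,\nu}$. For $\nu=j$, the image of the $a$-th summand is $\bigoplus_i(1+T)^a\varphi^j(\cO^\dagger)\bn_i$, by \eqref{coordeq} and the injectivity of $\cL$. Summing over $a$ gives $\cN=\cO^\dagger\bn_1\oplus\cO^\dagger\bn_2$.
\end{proof}

Put $M_i=\eta(\bn_i)=\cM\eta(\varphi^jw_i)$. We show that these two functions are never small at the same point.

\begin{lemma}\label{corlem}
There is a constant $C$ such that, for all $\xi\in\Cp$ with $s=v(\xi)>0$ small enough,
$$h\log_ps-C\le\min_iv_s(M_i)\le\min_iv(M_i(\xi))\le h\log_ps+C .$$
\end{lemma}
\begin{proof}
The first inequality follows from Proposition \ref{npprop}(i) and Lemma \ref{mellem}, and the second is trivial. We prove the third.

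We claim that $\eta(w_1)$ and $\eta(w_2)$ have no common zero of small valuation. By (D), such a zero is a zero $\zeta-1$ of $t$, where $\zeta$ has large order $p^n$. It is then a zero of $\eta(\gamma_ux)=\gamma_u\eta(x)$ for every $u\in\Gamma$. So $\eta(x)$ vanishes at $\zeta^u-1$ for all $u$. By Lemma \ref{mellem}(iii) so does $L$, contrary to (C).

Shrink $r$ so that there is no common zero of valuation at most $r$. The two functions then generate the unit ideal on the closed annulus $r/p\le v(T)\le r$. So there is $C_1$ with $\min_iv(\eta(w_i)(\xi'))\le C_1$ at all its points $\xi'$. By Lemma \ref{mellem}(ii), the same bound holds for the functions $\cM_n\eta(w_i)$ when $n$ is large.

Given $\xi$, define $n$ by $r/p<p^ns\le r$. We may assume that $n$ is large, and in particular $n\ge j$. The point $\xi'=(1+\xi)^{p^n}-1$ has valuation $p^ns$. We have $\eta\cL(\varphi^nw_i)=\alpha^{-n}\varphi^n(\cM_n\eta(w_i))$. Hence, for one of the two indices $i$,
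\begin{equation}\label{testeq}
v\big(\eta\cL(\varphi^nw_i)(\xi)\big)\le C_1-nh .
\end{equation}

By concavity, there is $C_2\ge0$ with $v_\sigma(P)\ge-C_2\sigma$ for all $\sigma\le r$. The matrix of $\varphi^{n-j}$ is $P\varphi(P)\cdots\varphi^{n-j-1}(P)$. So $y=\varphi^{n-j}w_i$ lies in $D_0^{r/p^{n-j}}$, and
$$v_{p^js}(y)\ge-C_2(p^j+\dots+p^{n-1})s\ge-C_2r .$$
By \eqref{coordeq}, the value in \eqref{testeq} is a combination of $M_1(\xi)$ and $M_2(\xi)$ with coefficients of valuation at least $-C_2r$. Thus one of these two has valuation at most $C_1+C_2r-nh$. Finally, $-n\le\log_ps+\log_p(p/r)$.
\end{proof}

Put $\nabla_\nu=\sum_{0\le a<p^\nu}a\,\pr_{a,\nu}$. On $\cN$ we have $\nabla_{\nu+1}\equiv\nabla_\nu$ modulo $p^\nu$. Hence the $\nabla_\nu$ converge to an operator $\nabla$ on the $p$-adic completion $\hat\cN$, and on the plane $\hat\cN[1/p]=\cE\bn_1\oplus\cE\bn_2$. The same limit defines an operator $\nabla$ on $\cE$. This is a case of Colmez's multiplication by a continuous function \cite[\S V]{Co2}.

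\begin{lemma}\label{indlem}
The vectors $\bL$ and $\nabla\bL$ are linearly independent over $\cE$.
\end{lemma}
\begin{proof}
Suppose $\nabla\bL\in\cE\bL$. Since $\cN$ is a graded $\cO^\dagger$-module, $\nabla_\nu$ satisfies the Leibniz rule modulo $p^\nu$. So $\nabla$ satisfies the Leibniz rule, and it preserves the line $\cE\bL$.

For $R\in\Qp[X]$ we have $R(\nabla)=\lim_\nu\sum_aR(a)\pr_{a,\nu}$. The characteristic function of a coset $a+p^\nu\Zp$ is a uniform limit of polynomials on $\Zp$, and all the projections preserve $\hat\cN$. So $\pr_{a,\nu}$ is a limit of polynomials in $\nabla$. The line $\cE\bL$ is closed, hence it contains $\pr_{a,\nu}\bL$. Therefore $\bL\wedge\pr_{a,\nu}\bL=0$ in $\bigwedge^2\cN$, and so also in $\cR\otimes\bigwedge^2W$.

If $\zeta^{p^\nu}=1$, then $\bL(\zeta(1+T)-1)=\sum_a\zeta^a\pr_{a,\nu}\bL$. We obtain the identity of power series
$$\bL(T)\wedge\bL(\zeta(1+T)-1)=0$$
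for every root of unity $\zeta$ of $p$-power order. So all the vectors $\bL(\zeta-1)$ lie on one line. If $\zeta$ has large order $p^n$, then $\bL(\zeta-1)\neq0$ by (C). It lies in $\Cp\otimes\varphi^n(\Fil^0W)$, by (E) and by Lemma \ref{mellem}(iii) applied to the image of $\iota(x)$ in $\cR\otimes W/\varphi^n(\Fil^0W)$. Hence $\varphi^n(\Fil^0W)=\varphi^{n+1}(\Fil^0W)$. Thus $\Fil^0W$ is stable under $\varphi$, which we have excluded.
\end{proof}

\begin{proposition}\label{derprop}
There is a constant $C'$ such that, for all $\xi\in\Cp$ with $v(\xi)>0$ small enough,
$$\min\big(v(L(\xi)),v(L'(\xi))\big)\le h\log_pv(\xi)+C' .$$
\end{proposition}
\begin{proof}
Take determinants in the basis $\bn_1,\bn_2$. By Lemma \ref{indlem}, the number $\kappa=v_0(\det(\bL,\nabla\bL))$ is finite. Let $C$ be as in Lemma \ref{corlem}, and fix $\nu>2C+\kappa+2$. Then $\Delta=\det(\bL,\nabla_\nu\bL)\in\cO^\dagger$ satisfies $v_0(\Delta)=\kappa$. Cramer's rule, followed by $\eta$, gives
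$$\Delta M_i\in\cO^\dagger L+\cO^\dagger\nabla_\nu L\qquad(i=1,2).$$
As $s=v(\xi)\to0$, the valuation of $\Delta(\xi)$ tends to $\kappa$, and those of the four coefficients at $\xi$ have non-negative limits. So for small $s$, Lemma \ref{corlem} yields
\begin{equation}\label{crameq}
\min\big(v(L(\xi)),v(\nabla_\nu L(\xi))\big)\le h\log_ps+C+\kappa+1 .
\end{equation}

Put $\partial=(1+T)\,d/dT$, and write $\pr_{a,\nu}L=(1+T)^a\varphi^\nu(B_a)$. Then
$$\partial L-\nabla_\nu L=p^\nu\sum_a(1+T)^a\varphi^\nu(\partial B_a),$$
and $v_s(\varphi^\nu(\partial B_a))\ge v_s(\pr_{a,\nu}L)-p^\nu s$. By Lemma \ref{freelem}, $\pr_{a,\nu}L\in\cO^\dagger M_1+\cO^\dagger M_2$. So for small $s$, Lemma \ref{corlem} yields
$$v_s(\partial L-\nabla_\nu L)\ge h\log_ps+\nu-C-1 .$$
This exceeds the right hand side of \eqref{crameq}. We may therefore replace $\nabla_\nu L$ by $\partial L$ in \eqref{crameq}. Since $1+\xi$ is a unit, the proposition follows.
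\end{proof}

\begin{theorem}\label{simpleth}
Let $L$ be a branch of positive slope, in case {\rm(a)} or {\rm(b)}, and suppose $p\nmid N$. Then all but finitely many zeros of $L$ are simple. Moreover, the zeros generate an infinitely ramified extension of $E$ of finite conductor. That is, they are all fixed by some ramification subgroup ${\rm Gal}(\bar E/E)^u$ in the upper numbering.
\end{theorem}
\begin{proof}
All but finitely many zeros $\xi$ have $s=v(\xi)$ as small as we please. For these, Proposition \ref{derprop} gives $v(L'(\xi))\le h\log_ps+C'<\infty$. So they are simple.

Let $R$ be the minimal polynomial of such a zero over $E$, and write $L=RS$. All the roots of $R$ are zeros of $L$ of valuation $s$. So $v_s(R)=s\deg R\le mh$, by Theorem \ref{countth}. Hence
$$v(R'(\xi))=v(L'(\xi))-v(S(\xi))\le h\log_ps+C'-v_s(L)+mh .$$
By Theorem \ref{countth} again, this is bounded independently of $\xi$. The different $\mathfrak D$ of $K=E(\xi)$ over $E$ divides $R'(\xi)$, so $v(\mathfrak D)$ is bounded too.

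Let $K^u$ be the subfield of $K$ fixed by ${\rm Gal}(\bar E/E)^u$. The discriminant of $K/E$ is the Artin conductor of the associated permutation representation \cite[Chapter VI]{Se}. This means that
$$\frac{v(\mathfrak D)}{v(\pi)}=\int_{-1}^\infty\Big(1-\frac1{[K:K^u]}\Big)\,du .$$
The integrand is at least $1/2$ as long as $K^u\ne K$. So there is $u$, independent of $\xi$, with $K^u=K$. Increase $u$ to take care of the finitely many remaining zeros. Finally, the extension is infinitely ramified, since the valuations of the zeros tend to $0$.
\end{proof}

\end{document}
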